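\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Qb}{{\overline{\mathbb{Q}}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\A}{{\mathbb{A}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
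\def\mm#1#2#3#4{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}

\begin{document}

\begin{abstract}
Almost all subgroups of finite index in the modular group fail to have a polynomial parametrization. More precisely, if a subgroup of $\SL_2(\Z)$ is a finite union of polynomial families and is not virtually cyclic, then it maps onto every noncongruence finite simple quotient of $\SL_2(\Z)$.
\end{abstract}

\title[Polynomial Parametrization and Noncongruence Subgroups]{Polynomial Parametrization and Noncongruence Subgroups of $\SL_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Let $X$ be a subset of $\SL_k(\Z)$. We call $X$ a \emph{polynomial family} if there is a matrix $F\in\SL_k(\Q[x_1,\ldots,x_m])$ with
$$X=\{F(x)\mid x\in\Z^m\}.$$
We allow rational coefficients, and we consider finite unions of families. Both conventions strengthen our results, which are negative.

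For $k\ge3$, Carter and Keller \cite{CK} showed that $\SL_k(\Z)$ is boundedly generated by elementary matrices. Restricting the entries of these matrices to arithmetic progressions, one sees that every subgroup of finite index is a finite union of polynomial families. For $k=2$ there is no bounded generation. Nevertheless Vaserstein \cite{V}, answering a question of Skolem, proved that $\SL_2(\Z)$ is a polynomial family, and that the same holds for each principal congruence subgroup $\Gamma(N)$. Larsen and Nguyen \cite{LN} completed the parametrization of $\SL_2$ over rings of integers of number fields, and Nguyen \cite{N} treated global function fields.

One may ask whether polynomial parametrization, like bounded generation, passes to all subgroups of finite index. We know of no earlier result on this question for $\SL_2(\Z)$. We show that the answer is no, already in index $7$ and for almost all subgroups of large index. No restriction is placed on the number of parameters, their size, or the degree of $F$. The precise statements are Theorem~\ref{main-thm} and Corollary~\ref{cor}.

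The proof has three steps. We write an arbitrary $F$ as a word in constant matrices, unipotent matrices and certain further generators, in the spirit of the free quotients found by Grunewald, Mennicke, and Vaserstein \cite{GMV}. We then show that the values of these generators are completely independent in noncongruence quotients. This is the main step, and it uses the description of the Bruhat--Tits tree by vector bundles \cite[Chapter II]{S2}. Finally, we show that a word map cannot cover a subgroup which is proper in such a quotient, adapting ideas of Merzlyakov \cite{Me} and Rhemtulla \cite{Rh}.

For a column vector $a$, let $a^\perp$ be the row vector with $a^\perp v=\det(a,v)$. A \emph{shear} is a matrix $I+z(t)aa^\perp$, where $a$ does not depend on $t$ and $z$ is a polynomial with $z(0)=0$. By the Euclidean algorithm, every $G\in\SL_2(\Q[t])$ with $G(0)=I$ is a product of shears. The word \emph{general} refers to a dense Zariski open set. A bundle of rank $2$ and degree $0$ on $\P^1$ is either trivial or has a unique line subbundle of positive degree, which we call \emph{destabilizing}. If two distinct line subbundles of a rank $2$ bundle $\cE$ have degrees $d_1,d_2$ and meet in $k$ fibres, then
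\begin{equation}
\label{meet}
d_1+d_2+k\le\deg\cE.
\end{equation}

Let $Y$ be affine space over $\Q$ with coordinates $y=(y_1,\ldots,y_{m-1})$, and put $L=\Q(y)$, $R=\Q[y,T]$ and $\cG=\GL_2(R)$. A matrix $\Phi\in\GL_2(L[T])$ with $\det\Phi\in\Q^\times$ is a \emph{frame} if the bundle $\cO^2$ on $Y\times\A^1$ extends to a vector bundle $E$ on $Y\times\P^1$ with the following property: the columns of $\Phi$ are sections of $E$ over $\P^1_L$, and their values at $T=\infty$ form a basis of $E|_{Y\times\infty}$. The identity is a frame, and the set of frames is stable under $\cG$ on the left and $\GL_2(\Q)$ on the right.

The denominators of $\Phi$ define its \emph{polar divisor} in $Y$. A section which is regular in codimension one is regular, so the columns of $\Phi$ trivialize $E$ away from this divisor. For the same reason they trivialize the pullback of $E$ to any smooth curve germ along which $\Phi$ has no pole. A \emph{jumping line} of $\Phi$ is a fibre $\{y\}\times\P^1$ on which $E$ is nontrivial.

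We form a bipartite graph $\cX$, on which $\cG$ acts. Its vertices are the frames modulo $\GL_2(\Q)$ and the points of $\P^1(\Q(y,T))$, which we call \emph{cusps}. We represent a cusp by a vector in $R^2$ whose entries have no common factor. For each frame $\Phi$ and each $\xi\in\P^1(\Q)$, an edge $(\Phi,\xi)$ joins $\Phi$ to the cusp $\Phi\xi$; here $(\Phi g,\xi)$ is identified with $(\Phi,g\xi)$. The edge is \emph{tame} if $\Phi\xi\in R^2$, and \emph{wild} otherwise. Deleting the wild edges breaks $\cX$ into components, which we call \emph{islands}.

\begin{lem}
\label{islands}
The graph $\cX$ has the following properties.
\begin{enumerate}
\item A frame which has two tame edges, or a tame edge to a unimodular cusp, lies in $\cG$.
\item The stabilizer of the island of $I$ is generated by $\GL_2(\Q)$ and the matrices $I+ze_1e_1^\perp$ with $z\in R$.
\item An island which is not a translate of the island of $I$ is either a single frame, with scalar stabilizer, or contains exactly one cusp $\tau$. In the second case its stabilizer consists of the scalar multiples of the matrices $I+z\tau\tau^\perp$ with $z\in R$.
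\end{enumerate}
\end{lem}

\begin{proof}
In (1), the first case is clear. In the second, $\Phi\xi$ is a nowhere vanishing section of $E$. Thus $E$ is an extension of $\cO$ by $\cO$, hence trivial, and the columns of $\Phi$ are global sections. Part (2) follows, since two elements of $\cG$ adjacent to the same cusp differ by an upper triangular matrix, up to constant factors on both sides.

By (1), any other island is a single frame or has exactly one cusp $\tau$, which is not unimodular. An element of $\cG$ fixing this cusp has constant eigenvalues. They are equal, since otherwise $R\tau$ would be a direct summand of $R^2$. This gives the last assertion.

For nonzero $\xi\in\Qb^2$, write $\Phi\xi=\sigma/c$, where $\sigma$ is a polynomial vector without common factor and $c\in\Qb(y)$. Then $\sigma$ is a global section of $E$ with value $c\xi$ at infinity, so $c$ is a polynomial. Now suppose $\Phi g\Phi^{-1}\in\cG$ with $g\in\GL_2(\Q)$ not scalar. Subtracting an eigenvalue, we find nonzero $\xi,\xi'\in\Qb^2$ such that $(\Phi\xi)(\Phi\xi')^\perp=\sigma\sigma'^\perp/cc'$ is polynomial. Hence $\Phi\xi$ is polynomial. The vectors with this property form a subspace defined over $\Q$, so $\Phi$ has a tame edge.
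\end{proof}

Suppose that $F\in\SL_2(R)$ and its entry $F_{11}$ both have degree $d$ in $T$, and that the coefficient of $T^d$ in $F$ is a constant matrix. For $0\le i\le d$ put
$$B_i=\mm{T^{-i}}00{T^i}\mm10{-F_{21}/F_{11}}1.$$
As $F_{11}/T^d$ is a unit near $Y\times\infty$, there is an extension $E_i$ of $\cO^2$ in which a vector $v$ is regular at infinity if and only if $B_iv$ is. When $E_i$ is trivial on $\P^1_L$, we obtain a frame $\Phi_i$ by requiring $B_i\Phi_i=I$ at $T=\infty$.

\begin{lem}
\label{fraction}
Under these assumptions, $I$ is joined to $F$ by a path in $\cX$ whose frames are among the $\Phi_i$.
\end{lem}

\begin{proof}
The matrices $B_0$ and $B_dF$ are regular at infinity, with constant values. So $\Phi_0$ and $\Phi_d$ define the same vertices as $I$ and $F$. Suppose $\Phi_i$ exists and $i<d$, and let $P=(q,p)$ be its first column. Then $\deg q=i$, and $p-qF_{21}/F_{11}$ has leading term $\lambda T^{-i'}$ with $i<i'\le d$. The vector $P$ is a nowhere vanishing section of $E_{i'}$ on $\P^1_L$. Hence $\Phi_{i'}$ exists, and its second column is $P/\lambda$.
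\end{proof}

We next restrict frames to curves. Fix a finite set of frames, and let $O=\Qb[[s]]$. A \emph{germ} is a point $\eta\in Y(\Qb[s])$ which does not lie in their polar divisors. For a frame $\Phi$ and $T\in\P^1(O)$, let $\Lambda(T)$ be the lattice of all $v\in\Qb((s))^2$ such that $\Phi(\eta,T)v$ is a regular section of $E$. Thus
$$\Lambda(T)=\Phi(\eta,T)^{-1}O^2\quad(T\in O),\qquad \Lambda(\infty)=O^2.$$
If the pole of $\Phi$ along $\eta$ has order at most $\mu$, then $s^\mu O^2\subseteq\Lambda(T)\subseteq s^{-\mu}O^2$, and $\Lambda(T)$ depends algebraically on $T$ modulo $s^{2\mu}$. It depends only on a finite jet of $\eta$.

\begin{lem}
\label{local}
Suppose $\Phi$ has a pole along $\eta$. There is an integer $\rho\ge1$ such that the following hold for $T\in O$ with $T(0)$ general. The lattice $\Lambda(T)$ depends only on $T$ modulo $s^\rho$. It has a basis $a,b$ of determinant $1$ such that, for $1\le k<\rho$, the last $k$ coefficients of $T$ modulo $s^\rho$ are coordinates on the family
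$$(I+ps^{-k}aa^\perp)\Lambda(T),\qquad p\in O/s^kO.$$
If $\rho\ge2$, we can normalize $a$ so that $\Lambda(T+cs^{\rho-1})=(I+cs^{-1}aa^\perp)\Lambda(T)$. Replacing $\eta(s)$ by $\eta(s^5)$ multiplies $\rho$ by $5$.
\end{lem}

\begin{proof}
Permuting rows and columns, we may assume that $\Phi_{11}$ has the largest pole order $\nu$. Let $z=\Phi_{12}/\Phi_{11}\in\Qb(T)[[s]]$. For general $T(0)$, the vectors $a=(s^\nu,0)$ and $b=s^{-\nu}(-z,1)$ form a basis of $\Lambda(T)$. The lattice is therefore equivalent to the datum of $z$ modulo $s^{2\nu}$. It is not constant, because it differs from $\Lambda(\infty)$. So the first coefficient $z_1(T)$ of $z$ which depends on $T$ is that of $s^{2\nu-\rho}$, for some $\rho\ge1$. For $0<j<\rho$, adding $cs^j$ to $T$ adds $z_1'(T(0))cs^{2\nu-\rho+j}$ and higher terms to $z$. All the assertions follow.
\end{proof}

Let $y(t)\in Y(\Q[t])$ be a curve not contained in the polar divisors, and let $\Sigma\subset\Qb$ be the finite set where it meets them. Put
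$$J=\prod_{\alpha\in\Sigma}\P^1(O/s^{2\mu}O),\qquad s=t-\alpha,$$
where $\mu$ bounds the pole orders. This is an irreducible variety over $\Q$, and we write $T$ for its points. Each rational point of its affine part comes from a polynomial $T(t)\in\Q[t]$. We may take this polynomial monic of any large degree, and if $0\notin\Sigma$ we may prescribe $T(0)$.

Let $e=(\Phi,\xi)$ be an edge and $i\ge0$, and complete $\xi$ to a basis $\xi,\zeta$ of $\Q^2$. We define a bundle $\cE_{e,i}(T)$ of degree $0$ on the projective $t$-line by giving its lattices. These are $\Lambda_\alpha(T)$ at $\alpha\in\Sigma$, the standard lattice at other finite points, and the lattice spanned by $t^i\xi$ and $t^{-i}\zeta$ at infinity. At the point $T=\infty$ of $J$ this bundle is $\cO(i)\oplus\cO(-i)$, and $\xi$ spans the first summand. Any fixed line in $\Qb(t)^2$ defines a line subbundle. Its degree is a sum of local terms, each of which is upper semicontinuous in the corresponding component of $T$ and varies by at most $2\mu$.

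We use curves of a special kind. Given finitely many germs $\eta$ and an integer $n$, choose $n$ nonzero points $\alpha$ for each germ, and require $y(\alpha+s)$ to agree with $\eta(s^5)$ to so high an order that the lattices coincide. Impose the conjugate conditions at the conjugate points, and call all these points \emph{marked}. A germ defined over $\Q$ may be placed at rational points. Hermite interpolation gives a curve over $\Q$ satisfying these conditions, with $y(0)$ any prescribed rational point outside the polar divisors. By Bertini's theorem, we may assume it is transverse to the reduced polar divisors at unmarked points. Then $\mu$ can be chosen independently of $n$. We call such a curve a \emph{test curve}.

On a test curve, let $\Sigma(\Phi)$ be the set of marked points at which $\Phi$ has a pole. At each of them $\rho\ge5$. For $\alpha\in\Sigma(\Phi)$, we write $c_\alpha$ for the coefficient of $s^{\rho-1}$ in $T$, and we call the line spanned by $a$ in the fibre at $\alpha$ the \emph{parent line}. Whenever we use these notions, the values $T(\alpha)$ are assumed general.

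\begin{lem}
\label{det}
Let $\cE=\cE_{e,i}$ on a test curve.
\begin{enumerate}
\item Suppose $\cE(T)\cong\cO(j)\oplus\cO(-j)$ with $j>0$, and the destabilizing subbundle avoids the parent line at $\alpha$. Then changing $c_\alpha$ lowers $j$.
\item Suppose $\cE(T)$ is trivial. In a trivialization of determinant $1$, let $a_\alpha$ and $\dot a_\alpha$ be the value and derivative of $a$ at $\alpha\in\Sigma(\Phi)$. Define a symmetric matrix $K$ by
$$K_{\alpha\beta}=\frac{\det(a_\alpha,a_\beta)}{\alpha-\beta},\qquad K_{\alpha\alpha}=\det(\dot a_\alpha,a_\alpha).$$
If the $c_\alpha$ are changed by increments forming a diagonal matrix $C$, the new bundle is nontrivial if and only if $\det(I-CK)=0$. Unless the $a_\alpha$ are all proportional, this polynomial is irreducible and has degree one in each variable.
\end{enumerate}
\end{lem}

\begin{proof}
The sections whose value at $\alpha$ lies in the parent line form a bundle of degree $-1$ which does not depend on $c_\alpha$. Applying (\ref{meet}) to it, we see that only the old destabilizing subbundle could have degree at least $j$ in the new bundle. Its local generator is congruent to a nonzero multiple of $b$ modulo $Oa+sOb$, so does not belong to the new lattice. This proves (1).

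The new bundle in (2) is nontrivial if and only if it has a nonzero section vanishing at infinity. Such a section has the form
\begin{equation}
\label{section}
\sigma=\sum_\beta\frac{r_\beta a_\beta}{t-\beta}.
\end{equation}
The function $a^\perp\sigma$ is regular at $\alpha$ with value $(Kr)_\alpha$, so $\sigma$ lies in the new lattices precisely when $r=CKr$. The determinant has degree at most one in each variable. A factorization, or an absent variable, would therefore give a partition of $\Sigma(\Phi)$, and the quadratic terms show that $K_{\alpha\beta}=0$ for $\alpha,\beta$ in different parts. Then all $a_\alpha$ are proportional.
\end{proof}

Suppose that for general $T$ the bundle $\cE$ is trivial and the $a_\alpha$ are not all proportional. Then the hypersurfaces in (2) sweep out an irreducible hypersurface $Z\subset J$, defined over $\Q$, which we call the \emph{jumping divisor} of $\cE$. For each $\alpha\in\Sigma(\Phi)$, it is birationally the graph of $c_\alpha$ as a function of all the other coordinates. In particular $Z$ dominates each factor of $J$.

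\begin{lem}
\label{rigid}
Let $X$ be $J$ or a jumping divisor. Suppose that for general $T\in X$, one of our bundles has a line subbundle $\sigma(T)$ of degree at least $-d$ which passes through more than $2d+4\mu+2$ parent lines. Then $\sigma(T)$ may be taken independent of $T$.
\end{lem}

\begin{proof}
We may fix the set of parent lines. If general points $T,T'\in X$ differ in at most two components, then $\sigma(T')$ has degree at least $-d-4\mu$ in the bundle at $T$, and meets $\sigma(T)$ in more than $2d+4\mu$ fibres. So $\sigma(T)=\sigma(T')$ by (\ref{meet}). Since $X$ is a product or birationally a graph, a general pair of its points is joined by a chain of such changes.
\end{proof}

\begin{lem}
\label{rational}
Let $Z^\circ$ be a dense open subset of the jumping divisor of $\cE$. As $T$ runs over $Z^\circ(\Q)$, the fibre at $t=0$ of the destabilizing subbundle takes all but finitely many values in $\P^1(\Q)$.
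\end{lem}

\begin{proof}
Apply Lemma~\ref{det} at a general rational point of $J$. The vectors (\ref{section}) form a space $W$ defined over $\Q$. A general $\sigma\in W$ is a section for a unique choice of increments, namely $r_\alpha/(Kr)_\alpha$. This defines a rational map over $\Q$ from $W$ to the hypersurface $\det(I-CK)=0$. It is dominant: if a solution $r$ at a general point of the hypersurface had $r_\alpha=0$, then $(Kr)_\alpha=0$, and the hypersurface would not involve $c_\alpha$. Finally, $\sigma\mapsto\sigma(0)$ is linear and surjective.
\end{proof}

Our first application is that we may assume the existence of rational jumping lines.

\begin{prop}
\label{prepare}
Every polynomial family in $\SL_2(\Z)$ is the set of values of a matrix $F$ which is joined to $I$ by a path in $\cX$, each of whose frames lies in $\cG$ or has a jumping line defined over $\Q$.
\end{prop}

\begin{proof}
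We first show that for any frame $\Phi\notin\cG$, there is a curve $(y(t),T(t))$ over $\Q$ on which $\cE_{e,0}$ is nontrivial; this bundle depends on $e$ only through $\Phi$. By descending induction on subspaces of $\Qb^2$, there are finitely many germs such that $\Phi\xi$ is polynomial whenever it is regular along them. Form a test curve with $n$ large. The bundle is trivial at $T=\infty$, hence in general. If it has a jumping divisor, Lemma~\ref{rational} applies.

Otherwise a subbundle of degree $0$ passes through all parent lines. It is independent of $T$ by Lemma~\ref{rigid}. Specializing to $T=\infty$ shows that it is spanned by a constant vector $\xi$ and that all the local terms of its degree vanish. So $\Phi\xi$ is polynomial, and we may take $\xi$ rational. By Lemma~\ref{islands}, $\Phi\xi$ vanishes at some $\Qb$-point. Choose a curve over $\Q$ through this point, with $y(t)$ not contained in the polar divisor. On it, $\xi$ has positive degree.

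Now let $F$ define the given family. After a change of variables in $\GL_m(\Z)$, its total degree $d$ equals its degree in $T$. Multiplication by constant matrices does not affect the existence of the required path, so we may assume Lemma~\ref{fraction} applies. Put
$$\tilde F=F(y(t),T(t)),$$
where $y(t)$ is the universal curve of degree at most $k$, $T(t)$ is the universal monic polynomial of degree $M$, and $M\gg k\gg0$. We regard $\tilde F$ as a matrix in the coefficients of these polynomials and the last variable $t$. It has the same integer values as $F$, and Lemma~\ref{fraction} applies to it. Let $\tilde E_j$ be its bundles.

Suppose $Mi<j<Mi'$ for consecutive indices $i,i'$ in the proof of Lemma~\ref{fraction}. On the curve $(y_0,t^M)$, with $y_0\in Y(\Q)$ general, the vector $P$ of that proof gives a section of $\tilde E_j$ vanishing at infinity. So $\tilde E_j$ is nontrivial on a rational line.

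Suppose instead that $j=Mi$ for one of these indices. The entries of $B_i\Phi_i-I$ have negative degree in $T$, so they vanish at $t=\infty$ on our curves, provided $M\gg k$ and $y(t)$ is not contained in the polar divisor. If $\Phi_i\in\cG$, its pullback is therefore the frame of $\tilde E_j$, and it is polynomial. If not, $\tilde E_j$ restricts on each such curve to the bundle $\cE_{e,0}$ of $\Phi_i$, and the first part of the proof supplies a rational jumping line.
\end{proof}

The next proposition says that a wild edge is determined, up to $\cG$, by a jumping divisor. We need the following theorem of Engel and Schneider \cite[Theorem 3.5]{ES}: two complex symmetric matrices with the same principal minors are conjugate by a diagonal matrix with entries $\pm1$.

\begin{prop}
\label{separate}
Fix a finite set of edges, and let $e=(\Phi,\xi)$ be a wild edge in it. There exist $i\ge2$ and a test curve with the following properties.
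\begin{enumerate}
\item The bundles $\cE_{e,i-1}$, $\cE_{e,i}$, $\cE_{e,i+1}$ are trivial for general $T$, and $\cE_{e,i}$ has a jumping divisor $Z$. Moreover, $\cE_{e,i}$ remains trivial for general $T$ if its lattice at one point of $\Sigma(\Phi)$ is replaced by $\Lambda^0=Os^{-2}a+Os^2b$.
\item If $e'$ is in the given set, and $\cE_{e',i'}$ is trivial for general $T\in J$ but nontrivial on $Z$, then $i'=i$ and $e'\in\cG e$.
\end{enumerate}
We may prescribe finitely many of the germs, and $y(0)$ outside the polar divisors.
\end{prop}

\begin{proof}
Include a germ $\eta$ along which $\Phi\xi$ has a pole. For each of our frames $\Phi'$, include enough germs that, for $g\in M_2(\Qb)$, the matrix $\Phi'g\Phi^{-1}$ is polynomial whenever it is regular along them. This fixes $\mu$. Put $d=4\mu$ and $i=d+2$, and let $n$ be large. We claim:
\begin{itemize}
\item[$(*)$] For $|j-i|\le1$ and general $T$, no line subbundle of $\cE_{e,j}(T)$ of degree at least $-d$ passes through $n/2$ parent lines.
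\end{itemize}
Indeed, by Lemma~\ref{rigid} there would be such a subbundle independent of $T$. At $T=\infty$ it would have degree at least $-d$ in $\cO(j)\oplus\cO(-j)$, so it would be spanned by $\xi$. But for general $T$ the degree of $\xi$ is at most $j-n$.

By Lemma~\ref{det}(1), a subbundle which destabilizes for general $T$ passes through every parent line. The same argument applies, away from the altered point, to the bundle with lattice $\Lambda^0$, and a destabilizing subbundle of that bundle has degree at least $-1$ in $\cE_{e,i}$. So (1) follows from $(*)$.

For (2), write $e'=(\Phi',\xi')$, $\cE=\cE_{e,i}$ and $\cE'=\cE_{e',i'}$, and use primes for the data attached to $\cE'$. We have $\Sigma(\Phi)\subseteq\Sigma(\Phi')$, since otherwise $\cE'$ would be independent of some $c_\alpha$ and hence nontrivial everywhere. Let $\sigma'$ destabilize $\cE'$ at a general point of $Z$. If $Z$ is invariant under translation of $c'_\alpha$, then $\sigma'$ passes through the parent line at $\alpha$, by Lemma~\ref{det}(1). Suppose this happened for all but at most one $\alpha\in\Sigma(\Phi')$. Then $\sigma'$ would be independent of $T$ by Lemma~\ref{rigid}. As $Z$ dominates each factor of $J$, it would have the same degree at a general point of $J$, which is impossible.

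So $Z$ involves at least two of the $c'_\alpha$. It follows that $K'$ is not diagonal, and that $Z$ is the jumping divisor of $\cE'$. At each marked point, the highest coefficient of $T$ which $Z$ involves is both $c_\alpha$ and $c'_\alpha$. Hence $\Sigma(\Phi)=\Sigma(\Phi')$, and for general $T$ we have
$$\det(I-CK)=\det(I-CK').$$
By the Engel--Schneider theorem, we may change the signs of the $a'_\alpha$ so that $K=K'$. An element of $\SL_2(\Qb)$ then carries every $a_\alpha$ to $a'_\alpha$. The lattice obtained from a given increment of $c_\alpha$ is determined by $a_\alpha$ and $K_{\alpha\alpha}$. We thus obtain $g_T\in\SL_2(\Qb(t))$ which maps $\cE(T)$ onto $\cE'(T)$, and which continues to do so when the $c_\alpha$ are changed.

We show next that $\pm g_T$ does not depend on $T$. Let general points $T,T'$ differ only at $\beta\in\Sigma$, and put $h=g_T^{-1}g_{T'}$. In a trivialization of $\cE(T)$, this is a polynomial of degree at most $d$ in $1/(t-\beta)$. At each $\alpha\neq\beta$ in $\Sigma(\Phi)$, it preserves all the lattices obtained by varying $c_\alpha$. It therefore preserves the parent line, and it acts as a scalar on the reduction of their sum $Os^{-1}a+Ob$. So $\Tr h(\alpha)=\pm2$, and as $n$ is large, $\pm h$ is unipotent. If $h\neq\pm I$, its fixed line has degree at least $-d$ and passes through all but $d+1$ of the parent lines, contrary to $(*)$.

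Thus a single $g$ maps $\cE(T)$ onto $\cE'(T)$ for general $T$, and hence for all $T$. Taking $T=\infty$ gives $i=i'$ and
$$g=g_0\bigl(I+p(t)\xi\xi^\perp\bigr),$$
where $g_0$ is a constant matrix carrying the line $\xi$ to $\xi'$, and $p$ is a polynomial of degree at most $2i$. Let $\alpha,\beta$ be two marked points carrying the germ $\eta$. They have the same families of lattices, so $I+(p(\alpha+s)-p(\beta+s))\xi\xi^\perp$ preserves every $\Lambda(T)$. Since $\Phi\xi$ has a pole along $\eta$, we get $p(\alpha)=p(\beta)$. As $n>2i$, the polynomial $p$ is constant, and so is $g$.

By the choice of germs, $\Phi'g\Phi^{-1}$ is polynomial. The constant matrices with this property which send $\xi$ into the line $\xi'$ form a vector space defined over $\Q$. It contains an invertible element, hence a rational invertible one. Therefore $e'\in\cG e$.
\end{proof}

Henceforth $F$ is as in Proposition~\ref{prepare}.

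\begin{lem}
\label{word}
There are \emph{targets} $\tau_1,\ldots,\tau_r$, each a cusp or an element of $\cG$, with the following properties.
\begin{enumerate}
\item $F$ is a product of elements of $\GL_2(\Q)$, of matrices $\tau_j^{\pm1}$, and of matrices $I+z\tau\tau^\perp$, where $z\in R$ and $\tau$ is $e_1$ or one of the cusps $\tau_j$.
\item There are paths $P_j$ from $I$ to $\tau_j$ and wild edges $\epsilon_j$ whose frames have rational jumping lines. The path $P_j$ crosses $\epsilon_j$ once, crosses no other edge of $\cG\epsilon_j$, and avoids $\cG\epsilon_k$ for $k>j$.
\end{enumerate}
\end{lem}

\begin{proof}
Collapse each island to a point, and project the path from $I$ to $F$ to the quotient by $\cG$. Lift a maximal tree of its image to a tree $\cT$ of islands containing that of $I$. For each remaining edge of the image, choose a lift $\epsilon$ with one end in $\cT$, and $\tau\in\cG$ such that the other end lies in $\tau\cT$. Following the path one edge at a time, we see that $F$ lies in the group generated by these $\tau$ and the stabilizers of the islands of $\cT$.

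As targets, take first the cusps in the islands of $\cT$ other than that of $I$, in order of increasing distance from $I$. For these, $P_j$ runs through $\cT$ and $\epsilon_j$ is its last wild edge. Then take the elements $\tau$ with their edges $\epsilon$, and paths running through $\cT$, $\epsilon$ and $\tau\cT$. Lemma~\ref{islands} gives (1), and (2) holds by construction.
\end{proof}

We can now prove the independence statement.

\begin{prop}
\label{independent}
Let $\phi\colon\Gamma(N_0)\to Q$ be a homomorphism to a finite perfect group which is surjective on $\Gamma(N)$ for every multiple $N$ of $N_0$. Let $x\in\Z^m$. For each cusp $\tau_j$ we can write $\tau_j(x)=\lambda_jv_j$, with $\lambda_j\in\Q$ and $v_j\in\Z^2$ primitive, so that the following holds. For all $D\ge1$ and $q_1,\ldots,q_r\in Q$, there are $x'\equiv x\pmod D$ and $h_j\in\Gamma(N_0)$ with $\phi(h_j)=q_j$ such that
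$$\tau_j(x')=\begin{cases}h_j\tau_j(x)&\text{if }\tau_j\in\cG,\\ \lambda_j'h_jv_j,\quad\lambda'_j\in\lambda_j+D\Z,&\text{if $\tau_j$ is a cusp.}\end{cases}$$
\end{prop}

\begin{proof}
Call a passage from $x$ to $x'$ of this form a \emph{move}, with multipliers $h_j$. Moves can be composed. Let $H$ be the normal core of $\ker\phi$ in $\SL_2(\Z)$, and put $u=I+e_1e_1^\perp$. Choose a multiple $N$ of $DN_0$ such that $u^N\in H$ and the image $\bar C$ of $\Gamma(N)$ in $\SL_2(\Z)/H$ is as small as possible. Then $H$ contains every unipotent element of $\Gamma(N)$.

On a general rational line through $x$, each target has the form $G_j(t)\tau_j(x)$ or $\lambda_j(t)G_j(t)v_j$, where $G_j$ is a product of shears and $\lambda_j\in\Q[t]$. This defines $v_j$, even if $\tau_j(x)=0$. Taking $t$ sufficiently divisible gives a move with all multipliers in $H$. So before each move we may assume that $x$ is general.

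Fix $j$, and let $\gamma_1,\gamma_2\in\SL_2(\Z)$ be congruent modulo $N$. We will construct a move with $h_k\in H$ for $k<j$ and
\begin{equation}
\label{commutator}
h_j^{\pm1}\equiv\gamma_1u\gamma_1^{-1}\cdot\gamma_2u^{-1}\gamma_2^{-1}\pmod H.
\end{equation}
This suffices. The conjugates of $u$ generate $\SL_2(\Z)$, so the elements (\ref{commutator}) generate a normal subgroup modulo which $\bar C$ is central. It contains $[\bar C,\bar C]$, which maps onto $Q$. We can therefore adjust $\phi(h_1),\ldots,\phi(h_r)$ in turn.

Write $e=\epsilon_j=(\Phi,\xi)$. Apply Proposition~\ref{separate} to the edges of all the paths, with $y(0)$ given by $x$. Include a rational germ through a rational jumping line of $\Phi$, and place it at a rational point $\alpha$. Then $\alpha\in\Sigma(\Phi)$. Let $\cE^0$ be obtained from $\cE_{e,i}$ by using $\Lambda^0$ at $\alpha$; it does not depend on $c_\alpha$.

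Only finitely many $\cE_{e',i'}$ are trivial for general $T$, because the degree of $\xi'$ grows with $i'$. By Proposition~\ref{separate} and Lemma~\ref{rational}, we can choose $p_0\in Z(\Q)$, in the affine part of $J$ and with general values at the marked points, such that:
\begin{itemize}
\item[(i)] all these bundles are trivial at $p_0$, except the $\cE_{e',i}$ with $e'\in\cG e$, and $\cE^0$ is trivial at $p_0$;
\item[(ii)] if $\sigma$ destabilizes $\cE_{e,i}$ at $p_0$, then $\Phi(x)\sigma(0)$ and $\gamma_1e_1$ agree in $\P^1(\Z/N\Z)$.
\end{itemize}
Let $p$ range over the affine space $\A^4$ through $p_0$ obtained by varying the last four coefficients of $T$ modulo $s^\rho$ at $\alpha$. Interpolation gives curves $x(t)=(y(t),T(t))$, depending polynomially on $p$, with $x(0)=x$.

We factor the targets along these curves. Multiplication by $\Phi'(x(t))$ identifies $\cE_{e',i'}$ with $\cO^2$ over $\A^1$. When the bundle is trivial, it therefore has a unique basis of sections $G_{e',i'}(t)$ with $G_{e',i'}(0)=I$. This is a polynomial matrix of determinant $1$, and its coefficients are regular in $p$ wherever the bundle is trivial. The matrix $G_{e',0}$ depends only on the vertex $\Phi'$, and it equals $\Phi'(x(t))\Phi'(x)^{-1}$ if $\Phi'\in\cG$.

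For general $p$, suppose $\cE_{e',i'}$ is trivial, and consider its section with value $t^{i'}\xi'$ at infinity. If its $\zeta'$-component has exact order $t^{-l}$, then $l$ is the next index with trivial bundle, and the two bundles share this section. Hence $G_{e',i'}^{-1}G_{e',l}$ is a shear, which is linear in $t$ if $l=i'+1$. If that component is zero, then $i'$ is the last such index, and $G_{e',i'}$ carries a constant line to the cusp of $e'$. The last matrices of two edges with the same cusp therefore also differ by a shear. Following $P_k$, we obtain a product of shears $G_k(t)$ such that $\tau_k(x(t))$ is $G_k(t)\tau_k(x)$ or $\lambda_k(t)G_k(t)v_k$.

By (i), the $G_k$ and $\lambda_k$ are regular at $p_0$. For $k\le j$, so are all the individual shears, except for two adjacent factors of $G_j^{\pm1}$:
$$U_1=G_{e,i-1}^{-1}G_{e,i},\qquad U_2=G_{e,i}^{-1}G_{e,i+1}.$$
Their product is regular at $p_0$. Let $w_1,w_2\in\P^1$ be their fixed lines. These are the values at $t=0$ of sections of $\cE_{e,i-1}$ and $\cE_{e,i+1}$ with prescribed directions at infinity, so they are regular at $p_0$. There both sections span $\sigma$, so both lines equal $\Phi(x)\sigma(0)$.

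For rational $p$, represent $w_1$ by a primitive integer vector and write $U_1=I+\omega t\,w_1w_1^\perp$. For each prime $\ell$, we have $|\omega|_\ell\to\infty$ as $p\to p_0$ in the $\ell$-adic topology. Otherwise a limit of matrices $G_{e,i}$ would trivialize $\cE_{e,i}$ at $p_0$.

We claim that $(w_1,w_2)$ extends to a birational map $\A^4\dashrightarrow\P^1\times\P^1\times\A^2$ over $\Q$. By Lemma~\ref{local}, our $\A^4$ is a dense open subset of the variety of lattices with elementary divisors $s^2,s^{-2}$ relative to $\Lambda^0$. In a trivialization of $\cE^0$, a general such lattice is uniquely of the form $M\Lambda^0$, where
$$M(t)=\Bigl(I+\frac{\nu_1}{t-\alpha}\Bigr)\Bigl(I+\frac{\nu_2}{t-\alpha}\Bigr)$$
and $\nu_1,\nu_2$ are constant nilpotent matrices. The columns of $M$ then form a basis of sections of $\cE_{e,i}$, and $M(\infty)=I$. So, up to a fixed change of coordinates, $w_1$ and $w_2$ are the images under $M(0)$ of two fixed distinct lines. The pair $(\nu_1,\nu_2)$ is recovered rationally from $M(0)\in\SL_2$ and the direction of $\nu_1$, since the equation $\Tr\bigl((I+\nu_1/\alpha)M(0)\bigr)=2$ is linear in $\nu_1$. The claim follows.

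Let $\Omega$ be a small neighborhood of $p_0$ in $\prod_{\ell\mid N}\Q_\ell^4$. By the claim, all rational pairs $(w_1,w_2)$ in some nonempty open subset of $\prod_{\ell\mid N}\P^1(\Q_\ell)^2$ come from rational points $p\in\Omega$. By (ii) and strong approximation, we can take $w_k=\gamma_k'e_1$ with $\gamma'_k\in\gamma_1\Gamma(N)$, for $k=1,2$. Every $\Gamma(N^c)$ has image $\bar C$, so we can arrange also that $\gamma_k'\equiv\gamma_k\pmod H$. Fix the resulting $p$.

Now put $t=z/\omega$, where the integer $z$ is congruent to $1$ modulo $N$ and is highly divisible by the other primes occurring in the denominators of our data. If $\Omega$ is small, then $t$ is small at all $\ell\mid N$. So $x(t)$ is integral and congruent to $x$ modulo $N$, and $\lambda_k(t)-\lambda_k(0)\in N\Z$. Likewise the $G_k(t)$, the product $U_1U_2$, and all the regular shears lie in $\Gamma(N)$. These shears therefore lie in $H$. Finally, $U_1=\gamma_1'u^z\gamma_1'^{-1}$, and $U_1U_2\in\Gamma(N)$ forces $U_2=\gamma_2'u^{z'}\gamma_2'^{-1}$ with $z'\equiv-1\pmod N$. This is the required move.
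\end{proof}

The constants in Lemma~\ref{word} are rational matrices, so we must compare a finite quotient with its conjugates under $\GL_2(\Q)$. Let $S$ be a non-abelian finite simple group, identified with its group of inner automorphisms. We say that a homomorphism $\pi\colon\SL_2(\Z)\to\Aut(S)$ is \emph{noncongruence of type $S$} if $\pi(\Gamma(N))=S$ for all sufficiently divisible $N$. The next lemma uses the idea behind the theorem of Serre, Thompson, and Berger on Hecke operators \cite{B}.

\begin{lem}
\label{twist}
Let $\pi$ be noncongruence of type $S$. There are a group $\Delta$, equal to $\PSL_2(\Z)$ or $\PGL_2(\Z)$, and a homomorphism $\theta\colon\Delta\to\Aut(S)$ inducing $\pi$, with the following property. If $g_1,\ldots,g_k\in\PGL_2(\Q)$ lie in distinct cosets $\Delta g_i$, then
$$h\mapsto\bigl(\pi(g_1hg_1^{-1}),\ldots,\pi(g_khg_k^{-1})\bigr)$$
maps $\Gamma(N)$ onto $S^k$ for all sufficiently divisible $N$.
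\end{lem}

\begin{proof}
Let $\Delta$ consist of those $g\in\PGL_2(\Q)$ for which there is $\theta(g)\in\Aut(S)$ with $\pi(ghg^{-1})=\theta(g)\pi(h)\theta(g)^{-1}$ on some congruence subgroup. The element $\theta(g)$ is unique, so $\theta$ is a homomorphism inducing $\pi$. In a proper subgroup of $S^k$ which projects onto every factor, two coordinates are related by an automorphism. This gives the surjectivity.

If $\Delta\not\subseteq\PGL_2(\Z)$, then by elementary divisors it contains $\diag(q,1)$ for some integer $q$ with $|q|>1$. It then contains all elementary matrices over $\Z[1/q]$, and hence $\PSL_2(\Z[1/q])$. By the theorem of Mennicke and Serre \cite{S1}, every subgroup of finite index in $\SL_2(\Z[1/q])$ is a congruence subgroup. So $\pi$ is trivial on some $\Gamma(N)$, a contradiction.
\end{proof}

\begin{lem}
\label{marker}
Let $\Delta$ and $\theta$ be as above, and let $\Gamma\subseteq\PSL_2(\Z)$ be a subgroup which is not virtually cyclic. Fix finitely many words $w(z_1,\ldots,z_k;v_1,\ldots,v_l)$ with constants in $\Delta$, and finitely many parabolic elements of $\ker\theta$. There exists $\gamma\in\Gamma$ with the following property. Suppose $\gamma=w(z;v)$, where $\theta(z_i)\in S$ and each $v_i$ is a power of one of the parabolic elements. Then
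$$S\,\theta(\gamma)\subseteq\{w(s;1)\mid s\in S^k\},$$
where the constants on the right are replaced by their images under $\theta$.
\end{lem}

\begin{proof}
We use the trivalent tree dual to the Farey tessellation. An oriented path is determined up to $\PSL_2(\Z)$ by its sequence of left and right turns, and the other elements of $\PGL_2(\Z)$ exchange left and right. A path with at least one turn has trivial stabilizer.

Since $\Gamma$ contains a non-abelian free group, it has two distinct elements which translate by the same distance along axes through a common oriented edge. Let $o$ be the origin of this edge. Let $\ell$ be large, and let $\gamma$ be a random positive word of length $\ell^2$ in the two elements. The turns of $[o,\gamma o]$ consist of independent blocks of two kinds.

Consider the oriented subpaths of $[o,\gamma o]$ of length $\ell$, taken in both directions. A $\Delta$-equivalence between two of them determines about $\ell/2$ consecutive turns from earlier ones, so its probability is exponentially small in $\ell$. We can therefore fix $\gamma$ such that they are pairwise inequivalent.

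Suppose $\gamma=w(z;v)$, and let $g_j$ be the partial products of this word. Only $O(\ell)$ subpaths of length $\ell$ on the sides of the triangles $(o,g_{j-1}o,g_jo)$ contain the center of their triangle. The paths $[o,v_io]$ contain $O(1)$ classes of such subpaths, since their turns are constant away from the ends. So we can choose a forward subpath $\varpi$ of $[o,\gamma o]$, of length $\ell$, which is equivalent to none of these in either direction.

Fix $c\in S$. For an oriented path $P$, form the product $c(P)$, in order along $P$, of $\theta(g)c\theta(g)^{-1}$ for each subpath $g\varpi$ and of its inverse for each subpath which is the reverse of $g\varpi$. Put
$$\tilde\theta(g)=c([o,go])\,\theta(g)\in S\,\theta(g).$$
Then $\tilde\theta(g^{-1})=\tilde\theta(g)^{-1}$. Moreover $\tilde\theta(gh)=\tilde\theta(g)\tilde\theta(h)$ whenever no translate of $\varpi$ on a side of $(o,go,gho)$ contains the center. So $\tilde\theta$ is multiplicative along our word. It agrees with $\theta$ on the constants and on the $v_i$. Therefore
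$$c\,\theta(\gamma)=\tilde\theta(\gamma)=w(\tilde\theta(z);1).\qedhere$$
\end{proof}

\begin{thm}
\label{main-thm}
Let $\Gamma$ be a subgroup of $\SL_2(\Z)$ which is a finite union of polynomial families and is not virtually cyclic. If $\pi$ is noncongruence of type $S$, then $\pi(\Gamma)$ contains $S$.
\end{thm}

\begin{proof}
Let $F$ define one of the families, chosen as in Proposition~\ref{prepare} and factored as in Lemma~\ref{word}. Let $N_0$ be highly divisible, and let $x\in\Z^m$. The finite sets below do not depend on $x$.

If $\tau_j\in\cG$, then $\tau_j(x)$ is the product of some $\beta_j\in\Gamma(N_0)$ and a member of a finite subset of $\GL_2(\Q)$. If $\tau_j$ is a cusp, write the vector $v_j$ of Proposition~\ref{independent} as $\beta_jb_j$, with $\beta_j\in\Gamma(N_0)$ and $b_j$ in a finite set. A factor $I+z\tau_j\tau_j^\perp$ then takes the value
$$\beta_j(I+k_1b_jb_j^\perp)(I+k_0b_jb_j^\perp)\beta_j^{-1},$$
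where $k_1\in N_0\Z$ and $k_0$ lies in a finite subset of $\Q$. The factors $I+ze_1e_1^\perp$ have the same form, without $\beta_j$. Moving all constants to the right, we express $F(x)$ as a product of terms
$$g\beta_j^{\pm1}g^{-1}\qquad\text{and}\qquad g(I+k_1bb^\perp)g^{-1},$$
followed by a constant. Here $g$, $b$ and the final constant lie in finite sets.

The denominators of the $g^{\pm1}$ are bounded independently of $N_0$. So the $g$ lie in finitely many cosets $\Delta g_1,\ldots,\Delta g_k$ which do not depend on $N_0$. We choose $N_0$ so that all the terms are integral, the parabolic terms lie in $\ker\pi$, and Lemma~\ref{twist} gives a homomorphism $\phi\colon\Gamma(N_0)\to S^k$ satisfying the hypothesis of Proposition~\ref{independent}. Then in $\Delta$ we have
$$F(x)=w(z;v),\qquad z_{ij}=g_i\beta_jg_i^{-1},$$
where $w$ belongs to a finite list of words with constants in $\Delta$, and the $v$'s are powers of finitely many parabolic elements of $\ker\theta$.

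Proposition~\ref{independent}, with $D$ sufficiently divisible, gives points $x'$ for which $F(x')$ has the same expression, except that $\beta_j$ becomes $h_j\beta_j$ and the $k_1$ change by multiples of $N_0$. Since the $\phi(h_j)$ are arbitrary, so are the new values of $\theta(z_{ij})\in S$. As $F(x')\in\Gamma$, we conclude that $w(s;1)\in\pi(\Gamma)$ for every tuple $s$ of elements of $S$.

Apply Lemma~\ref{marker} to the image of $\Gamma$ in $\PSL_2(\Z)$ and to the words arising from all the families. The element $\gamma$ which it provides comes from one of the families. Hence $S\,\theta(\gamma)\subseteq\pi(\Gamma)$, and so $S\subseteq\pi(\Gamma)$.
\end{proof}

\begin{cor}
\label{cor}
A subgroup $\Gamma$ of $\SL_2(\Z)$ is not a finite union of polynomial families in either of the following cases:
\begin{enumerate}
\item $\Gamma$ has finite index $k\ge6$, and $\SL_2(\Z)$ acts on its cosets as $A_k$ or $S_k$;
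\item $\Gamma$ is finitely generated, of infinite index, and not virtually cyclic.
\end{enumerate}
Case (1) occurs for $k=7$. Among the subgroups of index $k$ which contain $-I$, the proportion satisfying (1) tends to $1$ as $k\to\infty$.
\end{cor}

\begin{proof}
The abelian quotients of $\SL_2(\Z)$ are congruence quotients, and the non-abelian composition factors of $\SL_2(\Z/N\Z)$ are groups $\PSL_2(\Z/p\Z)$. So for $k\ge6$, a homomorphism onto $A_k$ or $S_k$ is noncongruence of type $A_k$. By Theorem~\ref{main-thm}, it suffices to find such an action in which $\Gamma$ fixes a point. In case (1) it is given.

For (2), let $a$ and $b$ be the generators of $\PSL_2(\Z)$ of orders $2$ and $3$, acting on the cosets of the image of $\Gamma$. Choose a finite connected union of $b$-orbits which contains the loops traced by generators of $\Gamma$. Call a point \emph{free} if $a$ takes it outside this set, and redefine $a$ to fix the free points. There is at least one, since the index is infinite. We obtain a finite transitive action in which $\Gamma$ fixes a point, and this persists if $a$ is later altered at free points.

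We can adjoin a $3$-cycle of $b$ and let $a$ exchange one of its points with a free point. This lengthens a cycle of $ab$ by three and puts two new free points on it. Adjoining a fixed point of $b$ in the same way lengthens the cycle by one, and letting $a$ exchange two free points of a cycle splits it. In this way we first give $ab$ at least four cycles, and then extend one of them to a prime length $p$ greater than half the degree. A power of $ab$ is now a $p$-cycle with at least three fixed points. The action is primitive, and by Jordan's theorem it contains the alternating group.

For $k=7$, take $a=(1\,4)(2\,5)(3\,7)$ and $b=(1\,2\,3)(4\,5\,6)$. They generate a transitive group of prime degree containing the $3$-cycle $(ab)^4$, so it contains $A_7$. The last assertion is the theorem of Liebeck and Shalev \cite{LS} that a random transitive homomorphism from $\PSL_2(\Z)$ to $S_k$ has image $A_k$ or $S_k$ with probability tending to $1$.
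\end{proof}

\begin{rmk}
Together with Vaserstein's theorem, these results suggest that a subgroup of finite index in $\SL_2(\Z)$ is a finite union of polynomial families if and only if it is a congruence subgroup. We have not proved this. In particular, Theorem~\ref{main-thm} says nothing about the Fermat groups, which are kernels of abelian characters of $\Gamma(2)$. For such characters the analogue of Lemma~\ref{twist} fails, because Hecke operators give linear relations among their conjugates. We also leave open the corresponding question for the groups $\SL_2$ over imaginary quadratic rings which are parametrized in \cite{LN}.
\end{rmk}

\end{document}
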